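\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\P}{\mathcal P}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\gr}{\mathrel{\mathscr R}}
\newcommand{\gl}{\mathrel{\mathscr L}}
\newcommand{\gj}{\mathrel{\mathscr J}}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\idrank}{idrank}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Products of idempotents in diagram monoids]
{Products of idempotents in diagram monoids: depth and generating sets of ideals}
\author{Claude}
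\date{Autonomous unpublished manuscript}

\begin{abstract}
East and Gray proved that the proper ideals of the partition, Brauer and Jones monoids are idempotent generated, with rank equal to idempotent rank. We find how many idempotent factors are needed, for every proper ideal. The answer is exact for the Brauer monoid, is one of two consecutive integers for the partition monoid, and is determined up to an absolute constant factor for the Jones monoid. For the Brauer monoid we also characterize the products of $m$ projections for every $m$, and show that recognizing them is NP-complete. Finally, the equality of rank and idempotent rank, and the classification of minimal generating sets, are extended to all finite idempotent generated regular $*$-semigroups.
\end{abstract}

\maketitle

\section{Introduction}

The partition, Brauer and Jones monoids $\P_n$, $\B_n$ and $\J_n$ provide the diagram bases of the partition, Brauer and Temperley--Lieb algebras. As in the full transformation monoid, their non-units are products of idempotents \cite{East,MM}. East and Gray \cite{EG} extended this to every proper ideal $I_r$, which consists of the diagrams of rank at most $r$. They showed that $I_r$ is generated by its projections of rank $r$, that no smaller set generates it, and that the generating sets of this size are the simultaneous transversals of the $\mathscr R$- and $\mathscr L$-classes of rank $r$. The partial Brauer and Motzkin monoids were treated in \cite{DEG}. More recent work concerns relations among the projections of $\P_n$ \cite{EGMR} and factorization algorithms \cite{FST}.

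The quantitative form of idempotent generation asks for the \emph{depth} of a semigroup: the least $m$ such that every element is a product of $m$ idempotents. For singular transformations, the length formula of Iwahori \cite{Iw} and Howie \cite{Ho} gives depth $\lfloor3(n-1)/2\rfloor$, and Saito \cite{Sa} determined the number of idempotents needed for an individual transformation to within one. Ballantine \cite{Ba} solved the problem for matrices. The closest result we know for diagram monoids is due to Maltcev and Mazorchuk \cite{MM}: in the largest proper ideal of $\B_n$, the maximal length of an element in the projections of rank $n-2$ is $\lfloor3n/2\rfloor-2$.

Here we give a quantitative form of the theorems of East and Gray for all proper ideals. For $r\geq2$ we prove that
\begin{align*}
\dep(I_r(\P_n))&\in\{D,D+1\}, &&\text{where } D=\left\lceil\frac32+\frac{\lfloor3r/2\rfloor-1}{n-r}\right\rceil,\\
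\dep(I_r(\B_n))&=\lceil3q/4\rceil+1, &&\text{where } q=\left\lceil\frac{2(r-1)}{n-r}\right\rceil,\\
\dep(I_r(\J_n))&\asymp\frac{\log(n-r)}{\log(n/r)}, &&\text{with absolute implied constants.}
\end{align*}
The cases $r\leq1$ are elementary (Remark \ref{rem:small}). With respect to the minimal generating set of \cite{EG}, the maximal length of an element is exactly $\lceil3q/2\rceil+2$ in $I_r(\B_n)$, and is $3n/(n-r)+O(1)$ in $I_r(\P_n)$. In particular, if $r/n$ tends to a limit in $(0,1)$, then the depth stays bounded for $\P_n$ and $\B_n$, but grows like $\log n$ for $\J_n$. Both $D$ and $D+1$ occur infinitely often. We do not decide between them in general, and we do not find the sharp constant for $\J_n$.

Section~2 deals with regular $*$-semigroups. There we remove from the general rank theorem of \cite[Section~5]{EG} the hypothesis that the generators lie in a single $\mathscr J$-class, and we prove two lemmas on products of projections. Sections 3, 4 and 5 treat the partition, Brauer and Jones monoids in turn. The main results are Theorems \ref{thm:rank}, \ref{thm:P}, \ref{thm:crit}, \ref{thm:B} and \ref{thm:J}.

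\section{Generators and projections in regular $*$-semigroups}

Let $S$ be a finite \emph{regular $*$-semigroup}, so that $a^{**}=a=aa^*a$ and $(ab)^*=b^*a^*$. A \emph{projection} is an element $p=p^2=p^*$. For projections, $q\leq p$ means $q=pq=qp$. We use the following standard facts; see \cite[Section~5]{EG}. The projections are the elements $aa^*$, and the idempotents are the products of two projections. We have $a\gr b$ if and only if $aa^*=bb^*$, and dually for $\mathscr L$. Finally, $S$ is \emph{stable}: $ab\gj a$ implies $ab\gr a$, and dually.

\subsection{Rank and idempotent rank}

We write $\rank(S)$ and $\idrank(S)$ for the least sizes of a generating set and of an idempotent generating set.

\begin{definition}
For a $\mathscr J$-class $J$, let $A_J$ be the subsemigroup (possibly empty) generated by the elements strictly above $J$. It is closed under $*$. For projections $p,q\in J$, write $p\to q$ if $q=p$ or $q=apa^*$ for some $a\in A_J$. This is a preorder. A class $C$ of the associated equivalence is \emph{initial} if $p\to q\in C$ implies $p\in C$. It is \emph{essential} if, in addition, $C\cap A_J=\varnothing$.
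\end{definition}

Related actions of the elements above a $\mathscr J$-class are used in \cite{DMW} to compute maximal subsemigroups.

\begin{theorem}\label{thm:rank}
Let $S$ be a finite idempotent generated regular $*$-semigroup with $\varepsilon$ essential classes. Then $\rank(S)=\idrank(S)=\varepsilon$. A subset $Y$ of size $\varepsilon$ generates $S$ if and only if both $\{yy^*:y\in Y\}$ and $\{y^*y:y\in Y\}$ meet every essential class.
\end{theorem}

\begin{proof}
Suppose $Y$ generates $S$, and let $p$ lie in an essential class $C\subseteq J$. In a factorization of $p$ over $Y$, some factor belongs to $J$, since $p\notin A_J$. Let $y$ be the first such factor, and $a\in A_J^1$ the product of the earlier ones. Stability gives $p\gr ay$, so $p=a(yy^*)a^*$, and $yy^*\in C$. The last factor from $J$ gives the dual statement. So the condition is necessary, and $|Y|\geq\varepsilon$.

Conversely, suppose $|Y|=\varepsilon$ and the condition holds. We show that $T=\langle Y\rangle$ contains each $\mathscr J$-class $J$, by downward induction. Thus, we assume $A_J\subseteq T$. Let $y_1\in Y\cap J$, and put $p=y_1y_1^*$. Define $y_{i+1}\in Y$ by requiring $y_{i+1}y_{i+1}^*$ to be equivalent to $y_i^*y_i$. This rule permutes $Y\cap J$, so $y_{l+1}=y_1$ for some $l\geq1$. Choose $a_i,b\in A_J^1$ with
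\[
(a_iy_{i+1})(a_iy_{i+1})^*=y_i^*y_i\qquad\text{and}\qquad b(y_l^*y_l)b^*=p.
\]
By stability, $a_iy_{i+1}\gl y_{i+1}$. Since $u^*u=vv^*$ implies $u\gr uv\gl v$, the element $w=y_1a_1y_2\cdots a_{l-1}y_l$ satisfies $y_1\gr w\gl y_l$. Then $wb^*\gl p$, and $wb^*\gr p$ by stability. So $p$ is a power of $wb^*\in T$.

Hence $T$ meets every essential class in $J$. It meets the other initial classes because it contains $A_J$. Every projection of $J$ can be reached from an initial class, and so lies in $T$. Every element of $J$ is a product of projections in or above $J$, so $J\subseteq T$. Finally, one projection from each essential class gives an idempotent generating set of size $\varepsilon$.
\end{proof}

If $S$ is generated by one maximal $\mathscr J$-class, the essential classes are the individual projections in it, and we recover the description in \cite{EG}.

\subsection{Products of projections}

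Our first lemma is in the spirit of FitzGerald's theorem \cite{Fi}; compare \cite[Proposition 3.16]{EM}.

\begin{lemma}\label{lem:replace}
Let $\al=apb$, where $p$ is a projection and $a,b\in S^1$. There are projections $z\leq x\leq p$, with $z\gj\al$, such that $\al=aqb$ for every projection $q$ satisfying $z\leq q\leq x$ or $x\leq q\leq p$.
\end{lemma}

\begin{proof}
Put $x=(ap)^*(ap)$, $y=(pb)(pb)^*$ and $z=xyx$. The identities $\al=(ap)xy(pb)$, $xy=(ap)^*\al(pb)^*$ and $zy=xy$ give $z\gj\al$. For $q\leq p$ we have $aqb=(ap)xqy(pb)$, so we need only check that $xqy=xy$. This is clear if $x\leq q$. If $z\leq q\leq x$, then $xqy=qxy=qzy=zy=xy$.
\end{proof}

The next lemma allows two factorizations to be carried out at the same time.

\begin{lemma}\label{lem:nest}
Let $\beta=p_1\cdots p_m$ and $\gamma=q_1\cdots q_m$ be products of projections, with $p_i\gj\beta$ and $q_i\leq p_m$ for all $i$. Then $\beta\gamma$ is a product of $m$ projections.
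\end{lemma}

\begin{proof}
Put $b_i=p_i\cdots p_m$. By stability, $b_i^*b_i=p_m$. So $b_i^*b_{i+1}=b_i^*p_ib_{i+1}=p_m$ for $i<m$, and $(b_1q_1b_1^*)\cdots(b_mq_mb_m^*)=\beta\gamma$.
\end{proof}

\section{The partition monoid}

Put $[n]=\{1,\ldots,n\}$. For a finite set $X$, the monoid $\P_X$ consists of the set partitions of an upper row $X$ together with a lower row $X'$, and $\P_n=\P_{[n]}$. To form $\al\beta$, identify the lower row of $\al$ with the upper row of $\beta$, and record the connections among the outer vertices. The involution exchanges the two rows. A block meeting both rows is a \emph{transversal}, and $\rank(\al)$ is the number of these. The projections are the partitions whose transversals have the form $A\cup A'$ and whose other blocks come in pairs $C,C'$. The submonoid $\B_n$ consists of the partitions with all blocks of size $2$, and $\J_n$ of the planar ones among these. In each of these monoids $M$, the $\mathscr J$-classes are determined by rank, and $I_r(M)=\{\al\in M:\rank(\al)\leq r\}$.

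We need three kinds of projection, which we specify by their blocks not of the form $\{z,z'\}$:
\[
\pi_x:\ \{x\},\{x'\};\qquad \pi_{xy}:\ \{x,y,x',y'\};\qquad \tau_{xy}:\ \{x,y\},\{x',y'\}.
\]
Let $\ell(\al)$ be the least number of projections of $M$ with product $\al$, and let $\ell(I)=\max_{\al\in I}\ell(\al)$. A factorization can always be lengthened by repeating a factor.

\begin{lemma}\label{lem:pad}
Let $\al\in M$ be a product of $m$ projections.
\begin{enumerate}
\item[(i)] It is a product of $m$ projections of rank equal to $\rank(\al)$.
\item[(ii)] Let $M=\P_n$, or let $M=\B_n$ and $r\equiv n\pmod2$. If $\rank(\al)\leq r$ and the given factors have rank at least $r$, then $\al$ is a product of $m$ projections of rank $r$.
\end{enumerate}
Consequently, $\dep(I)=\lceil\ell(I)/2\rceil$ for each proper ideal $I$ of $M$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:replace} to one factor at a time. For (ii), we must know that all ranks (of the right parity, for $\B_n$) occur between projections $q\leq p$. Treating each transversal of $p$ as a single string identifies $pMp$ with a smaller monoid of the same kind, so we may assume $p=1$. A projection $q\neq1$ of $\P_n$ is raised by one rank on joining a pair $C,C'$ or, if there is none, on splitting a transversal. In $\B_n$, we replace $\{x,y\},\{x',y'\}$ by $\{x,x'\},\{y,y'\}$. The last assertion follows from (i), since the idempotents are the products of two projections.
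\end{proof}

\subsection{A lower bound}

\begin{lemma}\label{lem:Plower}
If $2\leq r<n$, then some $\al\in\P_n$ of rank $r$ satisfies
\[
\ell(\al)\geq3+\frac{2\lfloor3r/2\rfloor-2}{n-r}.
\]
\end{lemma}

\begin{proof}
Divide $[n]$ into $r$ nonempty sets. Take a permutation of these sets consisting of $\lfloor r/2\rfloor-1$ transpositions of singletons and one further cycle, of length $2$ or $3$. Let $\al$ have the block $A\cup B'$ whenever $A$ is sent to $B$. Suppose $\al=p_1\cdots p_m$, where $m\geq3$ and each $p_j$ is a projection of rank $r$. By stability, $p_1=\al\al^*$ and $p_m=\al^*\al$.

Stack the factors, with $p_j$ between rows $j-1$ and $j$. Call the $r$ components that meet the outer rows \emph{strands}. The strand from $A$ to $B$ contains exactly one transversal $T_j\cup T_j'$ of each $p_j$. Let $R_j\subseteq[n]$ be its set of points in row $j$, so $T_j\cup T_{j+1}\subseteq R_j$. All blocks of $p_1$ and $p_m$ are transversals, so $T_2\subseteq R_1=A$ and $T_{m-1}\subseteq R_{m-1}=B$. Define the \emph{cost} of the strand to be $\sum_{j=2}^{m-2}(|R_j|-1)$. The strands are disjoint, so their total cost is at most $(m-3)(n-r)$.

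If $|R_j|=1$, then $T_j=T_{j+1}$. If $|R_j|=2$, then $T_j\cap T_{j+1}\neq\varnothing$, for otherwise no block would join the two points of $R_j$ and the strand would be disconnected. It follows that
\begin{equation}\label{eq:cost}
\sum_{l=i}^{j-1}(|R_l|-1)\geq2\qquad\text{whenever $i<j$ and $T_i\cap T_j=\varnothing$.}
\end{equation}
In particular, each strand costs at least $2$.

Now consider strands from $\{a\}$ to $\{b\}$ and from $\{b\}$ to $\{a\}$, with sets $T_j$ and $\widetilde T_j$. Suppose both sets meet $\{a,b\}$ for all $2\leq j\leq m-1$. If $a\in T_j$, then $a\notin\widetilde T_{j+1}$, so $b\in\widetilde T_{j+1}$, and so $a\in T_{j+1}$. This contradicts $T_2=\{a\}$ and $T_{m-1}=\{b\}$. Hence one of these sets avoids $\{a,b\}$, and its strand costs at least $4$, by \eqref{eq:cost}. Each transposition of singletons therefore costs at least $6$. The total is at least $3r-2$ for even $r$, and $3r-3$ for odd $r$. This bounds $m$ as required, and also excludes factorizations with $m\leq3$.
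\end{proof}

\subsection{Factorizing partial bijections}

Let $\si$ be an injective partial map of $X$. Its graph consists of cycles and of paths, possibly of length $0$. Each path starts outside $\im\si$ and ends at a \emph{hole}, meaning a point outside the domain. Let $\mu(\si)$ be the number of non-fixed points of the domain plus the number of cycles of length at least $2$. This is the analogue of the gravity of \cite{Ho,Iw}.

Suppose the holes are divided into \emph{teams} of size $1$ or $2$. Let $[\si]\in\P_X$ have transversals $\{x,(x\si)'\}$, the teams as its remaining upper blocks, and singletons as its remaining lower blocks.

\begin{lemma}\label{lem:teams}
Suppose $\si$ has $d\geq1$ holes, divided into $h$ teams. If $t\geq1$ and $\mu(\si)\leq td-h+1$, then $[\si]$ is a product of $2t+2$ projections.
\end{lemma}

\begin{proof}
A \emph{move} by a team $K$ interchanges two upper vertices $y\in K$ and $x\notin K$ in the diagram $[\si]$. Thus $x$ replaces $y$ in $K$, and $\im\si$ is unchanged. The products $\pi_y\pi_{xy}\pi_x$ and $\tau_{yz}\tau_{xz}$ both contain the transversal $\{x,y'\}$. They realize the move for $K=\{y\}$ and $K=\{y,z\}$, respectively. Successive moves share their end factors. So a sequence of at most $t|K|$ moves is realized by $2t+1$ projections which, like their product, have rank $|X|-|K|$.

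Suppose these moves take $K$ to a set $Z$ disjoint from $\im\si$. Append the factor $e=\prod_{z\in Z}\pi_z$, and call the product $\beta$. Then $[\si]=\beta\gamma$, where $\gamma\in e\P_Xe\cong\P_{X\setminus Z}$ is the diagram of the resulting partial map $\si_1$ of $X\setminus Z$, with the other $h-1$ teams. By Lemma~\ref{lem:nest} and induction on $h$, it suffices to arrange that $\mu(\si_1)=0$ if $h=1$, and that
\begin{equation}\label{eq:goal}
\mu(\si_1)\leq t(d-|K|)-h+2\qquad\text{if $h\geq2$.}
\end{equation}
Note that \eqref{eq:goal} holds if the moves reduce $\mu$ by $t|K|-1$.

Two kinds of move reduce $\mu$ by $1$, and we call them \emph{useful}. If $y\in K\cap\im\si$, we interchange $y$ with its preimage. If $y\in K\setminus\im\si$, we interchange $y$ with a point of a nontrivial cycle, which opens that cycle into a path. Let $w(K)$ be the total length of the paths ending in $K$, plus the contribution of all the cycles to $\mu$. Then $K$ can make $w(K)$ useful moves: it clears its own paths, the shorter one first, and then the cycles one by one. After this it is disjoint from $\im\si$. This settles the case $h=1$.

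Let $h\geq2$. Call a team \emph{heavy} if it has two holes, and both of its paths have length at least $2t$. Since $\mu(\si)\leq td$, some team is not heavy.

\smallskip\noindent\textbf{Case 1:} Some team $K$ that is not heavy has $w(K)\geq t|K|-1$. Let it make the first $t|K|-1$ of its useful moves. At most one of its holes is then in $\im\si$. If there is one, interchange it with the first point of a path ending in another team. This concatenates two paths without changing $\mu$, and leaves $K$ disjoint from $\im\si$.

\smallskip\noindent\textbf{Case 2:} Case 1 does not apply, and there is a heavy team. Take $K$ not heavy, and let it make all its useful moves. Put $a=t|K|-1-w(K)\geq1$. The heavy team has a path $z_0\to z_1\to\cdots$ of length at least $2t\geq a+1$. Interchange a hole of $K$ with $z_a$, which does not change $\mu$. Then $a$ useful moves take this hole to $z_0\notin\im\si$. In all, $t|K|$ moves have reduced $\mu$ by $t|K|-1$.

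\smallskip\noindent\textbf{Case 3:} Otherwise, $w(L)<t|L|-1$ for every team $L$. Let any team $K$ make all its useful moves. Then $\mu(\si_1)\leq\sum_{L\neq K}(t|L|-1)$, which gives \eqref{eq:goal}.
\end{proof}

\subsection{Depth of ideals in $\P_n$}

Let $\al$ have transversals $A_i\cup B_i'$. A \emph{skeleton} of $\al$ is a partial map $\si:a_i\mapsto b_i$, with $a_i\in A_i$ and $b_i\in B_i$ chosen to minimize $\mu(\si)$. Call a transversal \emph{large} if $|A_i|\geq2$, and let $\omega$ be the number of large transversals. For a large transversal, $a_i$ is not on a nontrivial cycle. Indeed, replacing $a_i$ by another point of $A_i$ would append that cycle to a path and reduce $\mu$. Hence
\begin{equation}\label{eq:skel}
2\mu(\si)\leq3\rank(\al)-\omega.
\end{equation}

\begin{theorem}\label{thm:P}
Let $2\leq r<n$, and put $d=n-r$ and $D=\lceil\frac32+(\lfloor3r/2\rfloor-1)/d\rceil$.
\begin{enumerate}
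\item[(i)] The depth of $I_r(\P_n)$ is $D$ or $D+1$.
\item[(ii)] If $r=n-1$, the depth is $D=\lfloor(3n-1)/2\rfloor$.
\item[(iii)] Every element of $I_r(\P_n)$ is a product of at most $3n/d+10$ projections of rank $r$, and some element requires at least $3(n-1)/d$.
\end{enumerate}
\end{theorem}

\begin{proof}
All the lower bounds follow from Lemma \ref{lem:Plower}. Let $\al\in I_r(\P_n)$ have skeleton $\si$.

(i) Elements of rank $0$ are idempotents, and $D$ is nondecreasing in $r$. So it suffices to prove $\ell(\al)\leq2D+2$ when $\rank(\al)=r$, now allowing $r=1$.

Number the transversals so that the first is large, if any is. Let $N$ be the union of the upper nontransversal blocks. Within each of the sets $(A_1\setminus\{a_1\})\cup N$ and $A_i\setminus\{a_i\}$ ($i\geq2$), form as many teams of size $2$ as possible. The number $u$ of singleton teams satisfies $u\leq\max(\omega,1)$ and $u\equiv d\pmod2$. The teams do not connect distinct transversals of $\al\al^*$, even through its other blocks, so
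\[
\al=(\al\al^*)[\si](\al^*\al).
\]
Put $t=D-1\geq1$. By \eqref{eq:skel},
\[
2\mu(\si)+u\leq2\lfloor3r/2\rfloor+1\leq(2t-1)d+3.
\]
The two outer terms have opposite parity, so $2\mu(\si)+u\leq(2t-1)d+2$. Since there are $h=(d+u)/2$ teams, this is the hypothesis of Lemma \ref{lem:teams}. Thus $\ell(\al)\leq2t+4=2D+2$.

(ii) Here $D=\lfloor3r/2\rfloor+1$. By the proof of (i), an element of rank less than $r$ needs at most $\lceil\frac12\lfloor3(r-1)/2\rfloor\rceil+2\leq D$ idempotents. So let $\rank(\al)=r$. There is one hole $y$, and its useful moves express $[\si]$ as a product of $2\mu(\si)+1$ projections. If $\omega=0$, then $\al=[\si](\al^*\al)$, and $\ell(\al)\leq2\mu(\si)+2\leq2D$.

Otherwise, $A_1=\{a_1,y\}$, and $a_1$ is fixed or lies on the unique path. This path is not the single edge $a_1\to y$, as we could then replace it by $y\to y$. So $\si$ has a fixed point or a path of length at least $2$. Hence $2\mu(\si)\leq3r-2$, and $\ell(\al)\leq2\mu(\si)+3\leq2D$.

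(iii) In this part all teams are singletons. The map $\si$ has $f=n-\rank(\al)\geq d$ paths. Select $d$ of them. Of the others, suppose $a$ have length $1$ and $b$ have length at least $2$. Form $\rho$ from $\si$ by fixing all points of the unselected paths of length at most $1$, and adding $b$ edges to chain the remaining unselected paths onto the start of a selected one. Then $\rho$ has $d$ holes, and $\mu(\rho)=\mu(\si)-a+b$. We have
\[
\al=U\cdot\prod_z\pi_z\cdot\prod_{x\to y}\pi_{xy}\cdot\prod_{x\to y}\pi_x\cdot[\rho]\cdot V.
\]
Here $z$ runs over the ends of the unselected paths, and $x\to y$ over those of length $1$. The blocks of $U$ are the sets $A\cup A'$, with $A$ a class of the partition that $\al$ induces on its upper row, and $V$ is defined in the same way from the lower row.

Each of $U$ and $V$ is a product of at most $f$ elements $\pi_{xy}$. A product of at most $d$ elements $\pi_{xy}$, or of at most $d$ elements $\pi_x$, is a projection of rank at least $r$. By Lemma~\ref{lem:teams} with $t=\lceil\mu(\rho)/d\rceil+1$, and Lemma \ref{lem:pad}(i), the element $[\rho]$ is a product of at most $2\mu(\rho)/d+6$ projections of rank $r$. The total number of factors is at most
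\[
2\Big\lceil\frac fd\Big\rceil+\Big\lceil\frac{f-d}d\Big\rceil+2\Big\lceil\frac ad\Big\rceil+\frac{2\mu(\rho)}d+6
\leq\frac{3f+2\mu(\si)+2b}d+10.
\]
A path or cycle of length $l\geq2$ contributes at most $2l+2\leq3l$ to $2\mu(\si)+2b$, so this quantity is at most $3\rank(\al)$. The total is therefore at most $3n/d+10$. Now apply Lemma~\ref{lem:pad}(ii).
\end{proof}

\begin{remark}
If $2\leq r\leq n/4$, then $D=2$ and the depth is $3$. Indeed, in the proof of Lemma \ref{lem:Plower}, let one of the sets be a singleton $\{a\}$. If $m=4$, then the point $a$ of row $2$ would lie both on the strand that starts at $a$ and on the strand that ends there.
\end{remark}

\begin{remark}\label{rem:small}
All elements of rank $0$, and all Brauer diagrams of rank $1$, are idempotents. If $\al\in\P_n$ has rank $1$, then $\al=(\al\al^*)p(\al^*\al)$, where $p$ has a single block. For $n\geq2$, such an element need not be idempotent, so $I_1(\P_n)$ has depth $2$.
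\end{remark}

\section{The Brauer monoid}

We call the upper and lower nontransversal blocks of $\al\in\B_X$ its \emph{caps} and \emph{cups}. Identifying each $x$ with $x'$ turns $\al$ into a $2$-regular multigraph on $X$, whose edges are the blocks. We call its components \emph{circuits}. If $Y$ is a union of circuits, then $\al$ restricts to an element of $\B_Y$. We write $c(Y)$ for the number of circuits in $Y$, and $k(Y)$ for the number of caps, which is also the number of cups.

\subsection{Products of a given number of projections}

\begin{lemma}\label{lem:peel}
Let $\al\in\B_X$, $m\geq2$ and $0\leq j\leq k(X)$. If $|X|+c(X)-2\leq mj$, then $\al$ is a product of $m$ projections, each with at most $j$ caps.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=2$, then $2k(X)\leq|X|\leq2j+1$. So $j=k(X)$ and $\rank(\al)\leq1$, whence $\al=(\al\al^*)(\al^*\al)$.

Let $m\geq3$. Declare $j$ caps to be \emph{marked} and $j$ cups to be \emph{active}, and call all other edges \emph{free}. Give these three kinds of edge the weights $0$, $2-m$ and $1$, respectively. Call a union $Y$ of circuits \emph{good} if its total weight $W(Y)$ satisfies $W(Y)+c(Y)\leq2$. Since $W(X)=|X|-mj$, the set $X$ is good.

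Given a marked cap $\{x,y\}$ and a free edge $\{s,t\}$ of a diagram $\delta$, where $s,t\in X\cup X'$, a \emph{switch} replaces them by the free edges $\{x,s\}$ and $\{y,t\}$. The new diagram $\delta_1$ satisfies $\delta=\tau_{xy}\delta_1$, and the total weight rises by $1$. Starting from $\al$, we remove the marks one at a time, while maintaining a partition of $X$ into good sets. Let $Y$ be a part containing a marked cap.

\smallskip\noindent\textbf{Case 1:} $W(Y)+c(Y)<2$. Declare the cap to be free. Then $Y$ remains good.

\smallskip\noindent\textbf{Case 2:} $W(Y)+c(Y)=2$ and $c(Y)\geq2$. There is a free edge in $Y$, since otherwise every circuit would contain an active cup and have negative weight. Moreover, there are a marked cap and a free edge on different circuits. To see this, take a marked cap and a circuit not containing it. Either that circuit has a free edge, or it has a marked cap and all free edges lie outside it. Switching such a pair merges two circuits, so $Y$ remains good.

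\smallskip\noindent\textbf{Case 3:} $W(Y)=c(Y)=1$. We argue as in the cycle lemma of Dvoretzky and Motzkin~\cite{DM}. Let $\{x,y\}$ be marked, and walk from $y$ to $x$ along the other edges of the circuit. The partial sums of the weights go from $0$ to $1$, and rise by at most $1$ at each step. The edge $\{s,t\}$ at which they first reach $1$ is therefore free. Let $t$ be the end that is met first. The switch splits $Y$ into two circuits, each of weight $1$. We take these as two new good parts.

\smallskip
When no marks remain, we have $\al=p\delta$. Here $p$ is a product of at most $j$ elements $\tau_{xy}$ on disjoint pairs, and so is a projection with at most $j$ caps. The active cups have not been altered. If a part $Y$ contains $j_Y$ of them, then goodness says that $|Y|+c(Y)-2\leq(m-1)j_Y$. Apply the induction hypothesis to the restriction of $\delta$ to each part, and place the factorizations side by side. Since $\sum j_Y=j$, the result follows.
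\end{proof}

The inequality in the next theorem has the form of Hurwitz's bound for transitive products of transpositions, and its necessity follows from the same cut-and-join argument.

\begin{theorem}\label{thm:crit}
Let $m\geq2$. An element $\al\in\B_n$ is a product of $m$ projections if and only if $[n]$ can be partitioned into unions of circuits $X$, each satisfying
\[
|X|+c(X)-2\leq m\,k(X).
\]
\end{theorem}

\begin{proof}
Sufficiency follows from Lemma \ref{lem:peel}. Conversely, let $\al=p_1\cdots p_m$. Consider the graph on $[n]$ whose edges are the caps of all the $p_i$, and let $X$ be a component. Each $p_i$ restricts to $X$, and has at most $k(X)$ caps there, since a product has rank at most that of each factor. So the restriction of $\al$ is a product of $l\leq mk(X)$ elements $\tau_{xy}$, whose pairs $\{x,y\}$ form a connected graph on $X$.

Multiply these one at a time, starting with the identity, which has $|X|$ circuits. Right multiplication by $\tau_{xy}$ either has no effect, or replaces edges $\{x',s\},\{y',t\}$ by $\{x',y'\},\{s,t\}$. So the number of circuits rises by at most $1$, and it falls by $1$ if $x$ and $y$ are on different circuits. The latter happens whenever $\{x,y\}$ joins two components of the graph of earlier pairs, and hence at least $|X|-1$ times. Thus $c(X)\leq|X|+l-2(|X|-1)$, as required.
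\end{proof}

Taking $m$ even characterizes the products of $m/2$ idempotents. The case $m=2$ is the description of the idempotents in \cite{Enum}.

\subsection{Depth of ideals in $\B_n$}

\begin{theorem}\label{thm:B}
Let $2\leq r=n-2k\leq n-2$, and put $q=\lceil(r-1)/k\rceil$. Every element of $I_r(\B_n)$ is a product of $\lceil3q/2\rceil+2$ projections of rank $r$. Some element is not a product of fewer projections of $\B_n$, of any ranks. In particular,
\[
\dep(I_r(\B_n))=\lceil3q/4\rceil+1.
\]
\end{theorem}

\begin{proof}
Put $s=\lceil q/2\rceil$ and $m=q+s+2$. Let $\al\in I_r(\B_n)$, and choose $k$ of its caps. For a union $Y$ of circuits, let $j(Y)$ be the number of chosen caps in $Y$, and put
\[
e(Y)=|Y|-(q+2)j(Y).
\]
Then $e([n])=r-qk\leq1$. Partition $[n]$ into as many unions of circuits as possible, subject to $e(Y)\leq1$ for each part $Y$. We claim that each part satisfies
\begin{equation}\label{eq:claim}
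c(Y)\leq s\,j(Y)+1.
\end{equation}
This gives $|Y|+c(Y)-2\leq m\,j(Y)$. By Lemma \ref{lem:peel}, $\al$ is then a product of $m$ projections with at most $k$ caps each, and Lemma \ref{lem:pad}(ii) gives the upper bound.

To prove \eqref{eq:claim}, assume $c(Y)\geq2$. Let $Z$ be a nonempty proper union of circuits in $Y$. By maximality, one of $e(Z)$ and $e(Y\setminus Z)$ is at least $2$, and so the other is negative. In particular, each circuit is either \emph{positive}, with $e\geq2$, or \emph{negative}, with $e<0$. A negative circuit $Z$ has $j(Z)\geq1$ and $e(Z)\geq-qj(Z)$.

List the circuits of $Y$, starting with a negative one. Thereafter, take a positive circuit if the running total of $e$ is negative, and a negative circuit if it is at least $2$. By the previous paragraph, this can be continued until all circuits are listed. Let $Z_1,Z_2,\ldots$ be the negative circuits, in order. The run of positive circuits after $Z_1$ has length at most $\lceil qj(Z_1)/2\rceil\leq sj(Z_1)$. For $i\geq2$, the total before $Z_i$ is at least $2$, so the run after $Z_i$ has length at most $sj(Z_i)-1$. Adding these bounds, and counting the $Z_i$ themselves, gives \eqref{eq:claim}.

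For the lower bound, write $q=2v+b-1$, with $v\geq0$ and $b\in\{2,3\}$. Let $\al$ consist of $k$ circuits, each with $b$ points and one cap, together with $vk+1$ transpositions and some fixed points. This is possible, with $\rank(\al)=r$, because
\[
(b-2)k+2(vk+1)=(q-1)k+2\leq r.
\]
In any partition into unions of circuits, some part $X$ contains at least $vk(X)+1$ transpositions. Then $|X|+c(X)-2>(3v+b+1)k(X)$. By Theorem \ref{thm:crit}, $\ell(\al)\geq3v+b+2=\lceil3q/2\rceil+2$.
\end{proof}

\begin{remark}
The case $k=1$ gives the value $\lfloor3n/2\rfloor-2$ of \cite{MM}. Further values are shown in Table \ref{tab:B}.
\end{remark}

\begin{table}[ht]
\begin{tabular}{|c|ccccccc|}
\hline
$n\setminus r$&2&3&4&5&6&7&8\\
\hline
4&4&&&&&&\\
5&&5&&&&&\\
6&4&&7&&&&\\
7&&4&&8&&&\\
8&4&&5&&10&&\\
9&&4&&5&&11&\\
10&4&&4&&7&&13\\
\hline
\end{tabular}
\medskip
\caption{Values of $\ell(I_r(\B_n))$.}\label{tab:B}
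\end{table}

Although the maximal length has a simple formula, the length of an individual element is hard to compute.

\begin{corollary}
It is NP-complete to decide, given a Brauer diagram $\al$ and an integer $m$, whether $\al$ is a product of $m$ projections. The same holds for products of idempotents.
\end{corollary}

\begin{proof}
Theorem \ref{thm:crit} gives membership of NP. The problem \textsc{3-Partition} asks whether integers $a_1,\ldots,a_{3k}\in(B/4,B/2)$ with sum $kB$ can be divided into $k$ groups, each with sum $B$. It is NP-complete with unary input \cite{GJ}. Replacing $a_i$ by $2a_i+1$ and $B$ by $2B+3$, we may assume that $a_i\geq3$ and that $m=B+1$ is even.

Let $\al$ consist of $k$ circuits formed by one cap and one cup, and of permutation cycles of lengths $a_i-1$. For a part with $j$ caps, and with permutation cycles indexed by $H$, the inequality of Theorem \ref{thm:crit} reads $\sum_{i\in H}a_i\leq Bj-2(j-1)$. This fails if $j=0$. Summing over the parts then forces $j=1$ and $\sum_{i\in H}a_i=B$ for each part. So $\al$ is a product of $m$ projections, equivalently of $m/2$ idempotents, precisely when the division exists.
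\end{proof}

\section{The Jones monoid}

Let $n=r+2k$, with $r,k\geq1$. A projection of $\J_n$ of rank $r$ is determined by its $k$ noncrossing caps. The other $r$ points of $[n]$ are \emph{free}, and no cap passes over a free point. Call two such projections $p,q$ \emph{friendly} if $\rank(pq)=r$. Equivalently, the paths formed by the caps of $p$ and $q$ link the free points of $p$ bijectively with those of $q$. In this case $pqp=p$ and $qpq=q$.

Since $\J_n$ is $\mathscr H$-trivial, Lemma \ref{lem:pad}(i) shows that, for $\al$ of rank $r$, the number $\ell(\al)$ is the least number of terms in a chain of friendly projections from $\al\al^*$ to $\al^*\al$. Every pair of projections of rank $r$ arises in this way. Using natural logarithms, put
\[
\Lambda=\frac{\log(2k)}{\log(n/r)}.
\]

\subsection{Moving the caps}

The free points divide $[n]$ into \emph{gaps}, numbered $0,\ldots,r$. Let $c_i$ be the number of caps in gap $i$. Two projections with the same vector $(c_0,\ldots,c_r)$ are friendly. If $1\leq b\leq c_a$ and $a+b\leq r$, a \emph{sweep} changes the vector by putting all the caps from gaps $a,\ldots,a+b$ into gap $a+b$. Sweeps to the left are defined symmetrically.

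\begin{lemma}\label{lem:Jupper}
Every $\al\in\J_n$ of rank $r$ satisfies $\ell(\al)=O(\Lambda)$, with an absolute constant.
\end{lemma}

\begin{proof}
We first realize a sweep by a friendly pair $p,q$. Take consecutive groups $U,V,W$ of $b$ points each. In $p$, join $U$ to $V$ by nested caps, and leave $W$ free. In $q$, leave $U$ free, and join $V$ to $W$ by nested caps. Now insert pairs of adjacent points that form caps in both diagrams: $c_a-b$ pairs between $V$ and $W$, and $c_{a+i}$ pairs after the $i$th point of $W$. Complete $p$ and $q$ identically on either side. Each point of $W$ is linked through $V$ to a point of $U$, so $p$ and $q$ are friendly, and their vectors differ by the sweep. Thus a sweep can be applied to any projection in two steps of a chain.

It remains to gather all the caps into gap $0$ by $O(\Lambda)$ sweeps. Put $\rho=k/(2r+2)$ and $F(i)=c_0+\cdots+c_{i-1}-\rho i$, for $0\leq i\leq r+1$. Let $F$ attain its minimum at $a$. Since $F(0)=0$ and $F(r+1)=k/2$, we have $a\leq r$, and
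\[
c_a+\cdots+c_{a+l-1}\geq\rho l\quad(1\leq l\leq r+1-a),\qquad c_a+\cdots+c_r\geq k/2.
\]
Sweep to the right from gap $a$. Once $l$ gaps have been gathered, the next sweep gathers a further $\lceil\rho l\rceil$, or reaches gap $r$. As $k/\rho>r+1$, we reach gap $r$ after at most
\[
\lceil1/\rho\rceil+\lceil\log k/\log(1+\rho)\rceil
\]
sweeps. That gap now holds at least $k/2$ caps, and $\lceil2r/k\rceil$ sweeps to the left finish the task. Finally, $(1+\rho)^8\geq1+2k/r=n/r$, while $r/k\leq2/\log(n/r)$ and $\Lambda\geq1/2$. So the number of sweeps is $O(\Lambda)$.
\end{proof}

For the lower bound, we measure how unevenly the free points are spread. Let $N_p(x)$ be the number of free points of $p$ in $[x]$, and put
\[
E_p(x)=N_p(x)-rx/n,\qquad \delta(p)=\max_{0\leq x\leq n}|E_p(x)|.
\]
If $p,q$ are friendly and $x$ is free in both, then no link passes over $x$, and so
\begin{equation}\label{eq:common}
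N_p(x)=N_q(x).
\end{equation}

\begin{lemma}\label{lem:disc}
If $p$ and $q$ are friendly, then $\delta(q)\leq(1+4k/r)\delta(p)\leq(n/r)^2\delta(p)$.
\end{lemma}

\begin{proof}
Write $\delta=\delta(p)$ and $\theta=2k/n$. Left--right reflection replaces $E_q(x)$ by $-E_q(n-x)$, so it suffices to bound $E_q$ from above.

\smallskip\noindent\textbf{Case 1:} $2k\leq r$. Given $x$, let $x_0\leq x$ be the last point that is free in both diagrams, or $0$ if there is none. Let $l=x-x_0$, and let $v$ be the number of points of $(x_0,x]$ on caps of $p$. Then $E_p(x)-E_p(x_0)=\theta l-v$, so $v\leq\theta l+2\delta$. Every free point of $q$ in this interval is on a cap of $p$. Since $\theta\leq1/2$, it follows that
\[
E_q(x)-E_q(x_0)\leq v-(1-\theta)l\leq\min\{\theta l,\ 2\delta-(1-2\theta)l\}\leq\frac{2\theta\delta}{1-\theta}=\frac{4k\delta}r.
\]
By \eqref{eq:common}, $E_q(x_0)\leq\delta$, and the bound follows.

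\smallskip\noindent\textbf{Case 2:} $2k>r$. A positive maximum of $E_q$ is attained at a free point $x$ of $q$. We may assume that $f=N_q(x)-N_p(x)$ is positive. At least $f$ links cross from $[x]$ to its complement. No cap of $q$ does so, and hence $p$ has $f$ nested caps. These cover at least $2f$ consecutive points that are not free in $p$. So $2fr/n\leq2\delta$, and $E_q(x)\leq(1+n/r)\delta\leq(1+4k/r)\delta$.
\end{proof}

\subsection{Depth of ideals in $\J_n$}

\begin{theorem}\label{thm:J}
There is an absolute constant $C$ such that, for $1\leq r=n-2k\leq n-2$,
\[
\frac16\cdot\frac{\log(n-r)}{\log(n/r)}\leq\dep(I_r(\J_n))\leq C\cdot\frac{\log(n-r)}{\log(n/r)}.
\]
\end{theorem}

\begin{proof}
For the upper bound, apply Lemma \ref{lem:Jupper} in each positive rank $n-e\leq r$. The function $-\log(1-e/n)/e$ increases with $e$, and $(\log e)/e\leq(\log 2k)/k$ for $e\geq2k$. So the value of $\Lambda$ in rank $n-e$ is at most twice its value in rank $r$. Elements of rank $0$ are idempotents.

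For the lower bound, put $m=\ell(I_r(\J_n))$. Let $q$ be a projection whose caps cover $[2k]$, so that $\delta(q)=2kr/n$. Build $p$ from left to right, adding a free point when $E_p\leq0$, and a cap on two adjacent points otherwise. After $i$ free points and $j$ caps, $E_p=2(ki-rj)/n$. So the process ends with $r$ free points and $k$ caps, and $\delta(p)\leq2$. Lemma \ref{lem:disc}, applied along a chain from $p$ to $q$, gives $2kr/n\leq2(n/r)^{2m-2}$. Therefore
\begin{equation}\label{eq:J1}
2m\log(n/r)\geq\log k.
\end{equation}

Next, suppose the caps of one term of a chain lie in $[x]$, with $x+2k<n$. One of the points $x+1,\ldots,x+2k+1$ is free in the next term too. By \eqref{eq:common}, the caps of that term lie in $[x+2k]$. A chain from $q$ to its mirror image therefore has at least $n/(2k)$ terms. As $\log(n/r)\geq2k/n$, this gives $m\log(n/r)\geq1>\log2$. Adding \eqref{eq:J1} yields $m\geq\Lambda/3$, and the depth is at least $m/2$.
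\end{proof}

\end{document}
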